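\documentclass[a4paper]{amsart}
\usepackage{a4wide,amssymb}

\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}[cor]{Theorem}
\newtheorem{prop}[cor]{Proposition}
\newtheorem{lemma}[cor]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{defi}[cor]{Definition}
\theoremstyle{remark}
\newtheorem{question}[cor]{Question}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\DD}{\mathbb D}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\F}{\mathsf F}
\newcommand{\cX}{\mathcal X}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQF}{\mathcal{QF}}
\newcommand{\St}{\widetilde S}
\newcommand{\da}{\omega_h}
\newcommand{\bb}{\mathbf b}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
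\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Minimizing maps to an arbitrary hyperbolic $3$-manifold]{Minimizing maps from a hyperbolic surface\\ to an arbitrary hyperbolic $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,h)$ be a closed hyperbolic surface. Bonsante, Mondello and Schlenker studied the maps from $S$ to a hyperbolic $3$-manifold that minimize the integral of the $1$-Schatten norm of the differential. They obtained a minimizing immersion when the target is close to a Fuchsian manifold, and proved that it is unique among smooth maps. We show that every incompressible homotopy class of maps to any complete oriented hyperbolic $3$-manifold contains a continuous minimizer, which is unique even among maps of bounded variation. For an arbitrary non-elementary monodromy, minimizers exist and can be discontinuous only along a multicurve. The minimal energy is a plurisubharmonic function of the monodromy. We also show that the minimizer need not be a smooth immersion: for every $h$ this fails for some almost-Fuchsian targets, and no neighbourhood of the Fuchsian locus works for all $h$.
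\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

This paper gives a global existence, regularity and uniqueness theory for the $1$-Schatten energy of maps from a hyperbolic surface to a hyperbolic $3$-manifold. It also shows that such a theory cannot stay within the class of smooth immersions.

\subsection{Minimizing immersions}

Let $S$ be a closed oriented surface of genus at least two, with a hyperbolic metric $h$ of area form $\da$ and complex structure $J$. Put $\Gamma=\pi_1(S)$. A representation $\rho:\Gamma\to\PSL_2(\CC)$ is called \emph{non-elementary} if it fixes no point of $\overline{\HH}{}^3$. We write $\cX$ for the space of conjugacy classes of such representations, and $\cQF\subset\cX$ for the quasi-Fuchsian space.

A locally Lipschitz $\rho$-equivariant map $f:\St\to\HH^3$ determines almost everywhere on $S$ the operator $b=\sqrt{df^{T}df}$. Its \emph{energy} is
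\[
F(f):=\int_S\|df\|_1\,\da,\qquad\text{where }\|df\|_1:=\tr b .
\]
We denote by $\F_h(\rho)$ the infimum of $F$ over these maps. Smooth maps give the same infimum (Corollary \ref{cor:uniform}).

When $\rho$ is Fuchsian, the infimum is attained by the minimal Lagrangian diffeomorphism of Schoen and Labourie \cite{Sch,Lab}; see also Trapani and Valli \cite{TV}. Bonsante, Mondello and Schlenker extended this to nearby representations. Let $\Omega_h\subset\cX$ be the set of monodromies for which $\F_h$ is attained by a smooth immersion.

\begin{theorem}[{\cite[Theorems A--D and Section 2.8]{BMS}}]\label{thm:BMS}
The set $\Omega_h$ is open and contains the Fuchsian locus. For $\rho\in\Omega_h$ the minimizing immersion is the only smooth minimizer. If $a$ is its shape operator, then $\phi_\rho:=b-iJba$ depends holomorphically on $\rho\in\Omega_h$. In particular $\F_h=\Re\int_S\tr(\phi_\rho)\da$ is pluriharmonic on $\Omega_h$.
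\end{theorem}

The size of $\Omega_h$ is left open in \cite[Section 5]{BMS}. The authors ask whether it contains $\cQF$, or the almost-Fuchsian locus, or a neighbourhood of the Fuchsian locus that does not depend on $h$. They expect weak minimizers of bounded variation to exist on all of $\cQF$. They ask whether uniqueness holds among continuous weak minimizers, or even in the BV class, and what happens for targets that are not quasi-Fuchsian. We know of no later work on these questions.

\subsection{Definitions and notations}

We say that measurable $\rho$-equivariant maps $f_n$ converge to $f$ \emph{in $L^1$} if $\int_S d(f_n,f)\,\da\to0$. The energy extends to maps of bounded variation in the usual way, by relaxation (compare \cite{GM}):
\[
\overline F(f):=\inf\big\{\liminf F(f_n)\ \big|\ f_n\text{ locally Lipschitz and $\rho$-equivariant, } f_n\to f\text{ in }L^1\big\}.
\]

\begin{defi}[Minimizing maps]
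A \emph{minimizing sequence} is a sequence of locally Lipschitz $\rho$-equivariant maps with $F(f_n)\to\F_h(\rho)$. A \emph{minimizing map} is an $L^1$ limit of such a sequence, or equivalently a minimum point of $\overline F$. Maps that agree almost everywhere are identified.
\end{defi}

A smooth or Lipschitz map that attains $\F_h(\rho)$ is minimizing in this sense.

\subsection{Main results}

Our first result holds on the whole of $\cX$. Its main content is the second part.

\begin{maintheorem}[Existence and regularity]\label{main:regularity}
Let $\rho$ be non-elementary.
\begin{itemize}
\item[(i)] Every minimizing sequence has a subsequence that converges in $L^1$. In particular, minimizing maps exist.
\item[(ii)] Every minimizing map is locally bounded, and it is continuous away from the lifts of a finite, possibly empty, family of disjoint simple closed geodesics of $(S,h)$. The monodromy of each of these geodesics fixes a point of $\HH^3$.
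\end{itemize}
\end{maintheorem}

We say that $\rho$ is \emph{free} if $\rho(\gamma)$ has no fixed point in $\HH^3$ for every $\gamma\neq1$. Every discrete and faithful representation is free. A free representation is non-elementary, because it is faithful and $\Gamma$ is not solvable.

\begin{maintheorem}[Uniqueness]\label{main:uniqueness}
If $\rho$ is free, there is exactly one minimizing map. It is continuous, and every minimizing sequence converges to it in $L^1$.

In particular, every $\pi_1$-injective homotopy class of maps from $(S,h)$ to a complete oriented hyperbolic $3$-manifold contains a continuous minimizing map, and this map is unique in the BV class.
\end{maintheorem}

The third result describes $\F_h$ beyond $\Omega_h$. Its second part proves the real part of the limit proposed in \cite[Question 5.2]{BMS}, without assuming that minimizing immersions exist.

\begin{maintheorem}[The energy as a function of the monodromy]\label{main:functional}\leavevmode
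\begin{itemize}
\item[(i)] The function $\F_h$ is plurisubharmonic on $\cX$. More generally, $z\mapsto\F_h(\rho_z)$ is subharmonic for every holomorphic family of representations $(\rho_z)$.
\item[(ii)] Let $\rho$ be quasi-Fuchsian. Suppose that $t_n\to0$ and that $t_n\ell_{h_n}\to i(\lambda,\bullet)$ on closed curves, where the $h_n$ are hyperbolic metrics and $\lambda$ is a measured lamination. Then $t_n\F_{h_n}(\rho)$ converges to the length $\ell_\rho(\lambda)$ of $\lambda$ in $\HH^3/\rho(\Gamma)$.
\end{itemize}
\end{maintheorem}

The last result answers the three questions on $\Omega_h$ in the negative. We endow $\cQF$ with the product of the Teichm\"uller metrics in the Bers parametrization.

\begin{maintheorem}[Monodromies without a minimizing immersion]\label{main:thin}
Fix $h$. Let $\psi$ be a pseudo-Anosov mapping class with stretch factor $\kappa>1$, and let $(h^\star_s)_{s\in\RR}$ be a smooth path in the Fuchsian locus with $h^\star_{s+1}=\psi\cdot h^\star_s$. There is a constant $C$ such that, for infinitely many integers $k>0$, some $\rho_k\in\cQF\setminus\Omega_h$ lies within distance $C\kappa^{-k/2}$ of the arc $\{h^\star_s\,|\,k\le s\le k+1\}$. As a consequence:
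\begin{itemize}
\item[(i)] for every $h$ there are almost-Fuchsian representations outside $\Omega_h$;
\item[(ii)] no neighbourhood of the Fuchsian locus is contained in $\Omega_h$ for all $h$.
\end{itemize}
\end{maintheorem}

Question 5.1 of \cite{BMS} is worded for smooth minimizing maps, and is used in Section 5.3 of that paper for immersions. Theorem \ref{main:thin} settles it for immersions. We do not decide whether a minimizer that is not an immersion must fail to be smooth.

\subsection{Methods and related work}

The $1$-Schatten norm is neither smooth nor strictly convex, and with a flat domain and a flat target the gradient of any convex function is a local minimizer. Regularity must therefore come from curvature. We extract it by smoothing a minimizing sequence with Karcher's centre of mass \cite{Kar}, and differentiating the equation of the barycentre as in Besson, Courtois and Gallot \cite{BCG}. Smoothing at scale $t$ costs $O(t^2)$, and the curvature of $\HH^3$ produces a gain of the same order. Comparing the two bounds a Monge--Amp\`ere integral of a convex function attached to the minimizer. We then conclude by a variant of Alexandrov's theorem on convex surfaces of bounded curvature \cite{Al}. The description of Codazzi tensors by potentials is classical; see \cite{BS}.

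For maps to a circle our problem is the least gradient problem, studied on hyperbolic surfaces by Daskalopoulos and Uhlenbeck \cite{DU1}. Measure-valued stress tensors also appear in their work on Schatten norms of large exponent \cite{DU2}. Our uniqueness proof refines the convexity argument of \cite{BMS} to reach a scalar problem, and ends with a comparison of level sets in the spirit of \cite{SWZ}. Theorem \ref{main:functional}(i) is a minimum principle of Kiselman type \cite{Kis}, proved by factorizing matrix loops as in \cite{CS}. The Fuchsian case of Theorem \ref{main:functional}(ii) is due to Bonsante, Mondello and Schlenker; see \cite[Section 5.3]{BMS}. Theorem \ref{main:thin} combines Theorem \ref{thm:BMS} and Harnack's inequality with the decay estimates of Wolf \cite{Wolf} and Minsky \cite{Min} for harmonic maps.

\subsection{Structure of the paper}

Section \ref{sec:sequences} contains the compactness of minimizing sequences and the smoothing estimate. Theorem \ref{main:regularity} is proved in Section \ref{sec:regularity}, and Theorem \ref{main:uniqueness} in Section \ref{sec:uniqueness}. Sections \ref{sec:functional} and \ref{sec:thin} prove Theorems \ref{main:functional} and \ref{main:thin}. Section \ref{sec:questions} lists what remains open. The inequalities on linear maps used along the way are in Appendix \ref{sec:app}.

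\section{Minimizing sequences}\label{sec:sequences}

In this section we study two ways of building competitors, namely geodesic interpolation and smoothing, and we prove that minimizing maps exist.

\subsection{Setting}

We identify $\St$ with $\HH^2$ and regard $\Gamma$-invariant objects on $\St$ as objects on $S$. Integrals are taken with respect to $\da$ unless another measure is shown. The disc of centre $x$ and radius $r$ is $B_r(x)$. We fix $r_0\le1$ smaller than a quarter of the injectivity radius of $h$. For a linear map $P$ defined on a plane, $s_1\ge s_2$ are the singular values and $|P|$ is the Hilbert--Schmidt norm. Throughout this section, maps are locally Lipschitz and $\rho$-equivariant.

Integration along geodesic segments gives the Poincar\'e inequality
\begin{equation}\label{eq:poincare}
\int_B\int_B d(f(y),f(y'))\le Cr^3\int_B\|df\|_1
\end{equation}
on discs $B$ of radius $r$, where $C$ depends only on an upper bound for $r$.

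\subsection{Geodesic interpolation}

Let $f,g$ be two maps and put $\delta:=d(f,g)$. Where $\delta>0$, we split $df$ and $dg$ into components parallel and orthogonal to the segment $[f,g]$, and we identify the tangent spaces along this segment by parallel transport. Given an invariant Lipschitz function $\eta:\St\to[0,1]$, let $f_\eta$ be the point of $[f,g]$ at distance $\eta\delta$ from $f$. The formulas for Jacobi fields in $\HH^3$ give
\begin{equation}\label{eq:jacobi}
df_\eta^{\parallel}=(1-\eta)\,df^{\parallel}+\eta\,dg^{\parallel}+\delta\,d\eta,\qquad
df_\eta^{\perp}=\frac{\sinh((1-\eta)\delta)}{\sinh\delta}\,df^{\perp}+\frac{\sinh(\eta\delta)}{\sinh\delta}\,dg^{\perp}.
\end{equation}
The two coefficients in the second formula are at most $1-\eta$ and $\eta$. Hence
\begin{equation}\label{eq:interp}
\|df_\eta\|_1\le(1-\eta)\|df\|_1+\eta\|dg\|_1+\delta\,|d\eta|
\end{equation}
almost everywhere, including on the set where $\delta=0$.

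\begin{lemma}[Orthogonal components of minimizing sequences]\label{lm:perp}
Let $(f_n)$ and $(g_n)$ be minimizing sequences and put $\delta_n:=d(f_n,g_n)$. For every $c>0$,
\[
\int_{\{\delta_n\ge c\}\subset S}\big(|df_n^\perp|+|dg_n^\perp|\big)\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
Let $m_n$ be the midpoint map. By \eqref{eq:jacobi} we have $2\,dm_n=A\,df_n+A\,dg_n$, where $A$ is the identity along the segment and multiplies orthogonal vectors by $1/\cosh(\delta_n/2)$. Lemma \ref{lm:linear}(a) gives
\[
\frac12\int_S\tanh^2(\delta_n/2)\left(\frac{|df_n^\perp|^2}{\|df_n\|_1}+\frac{|dg_n^\perp|^2}{\|dg_n\|_1}\right)\le F(f_n)+F(g_n)-2F(m_n),
\]
with the convention $0/0=0$. Since $F(m_n)\ge\F_h(\rho)$, both sides tend to zero. The claim follows by Cauchy--Schwarz.
\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem \ref{main:regularity}(i)]
Let $B$ be a disc that contains a compact fundamental domain $K$ and its translates by a finite generating set of $\Gamma$. By \eqref{eq:poincare} there are points $q_n\in\HH^3$ such that $\int_B d(f_n,q_n)$ is bounded. For a generator $\gamma$ we have
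\[
d(q_n,\rho(\gamma)q_n)\le d(q_n,f_n(\gamma x))+d(f_n(x),q_n).
\]
Integrating over $x\in K$ shows that the left-hand side is bounded. A limit point of $(q_n)$ in $\partial\HH^3$ would thus be fixed by $\rho$. So $(q_n)$ is bounded.

Fix $o\in\HH^3$. The map $\exp_o^{-1}$ is $1$-Lipschitz, so $\exp_o^{-1}\circ f_n$ is bounded in $W^{1,1}(B)$. It is therefore bounded in $L^2(B)$, and a subsequence converges almost everywhere. The functions $d(o,f_n)$ are equi-integrable on $B$, so this subsequence of $(f_n)$ converges in $L^1$.
\end{proof}

\subsection{Smoothing by barycentres}

Fix a smooth function $\eta_0:\RR\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and is supported in $(-1,1)$. For $t\le r_0$ put $k_t(x,y):=c_t\,\eta_0(d(x,y)/t)^2$, where $c_t\asymp t^{-2}$ is chosen so that $\int k_t(x,y)\,dy=1$. Here $dy$ stands for $\da$. This kernel is symmetric and satisfies
\begin{equation}\label{eq:kernel}
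|d_xk_t|^2\le Ct^{-4}k_t .
\end{equation}

\begin{defi}[Smoothing of a map]
The \emph{smoothing} $f^t(x)$ is the minimum point of the function $q\mapsto\int d(q,f(y))^2k_t(x,y)\,dy$.
\end{defi}

The map $f^t$ is equivariant, and it is smooth by the implicit function theorem. Jensen's inequality for barycentres \cite{Stu} gives
\begin{equation}\label{eq:jensen}
d(f^t(x),q)\le\int d(f(y),q)\,k_t(x,y)\,dy\qquad\text{for all }q\in\HH^3 .
\end{equation}
Let $\Pi_{xy}:T_x\St\to T_y\St$ be parallel transport along the segment from $x$ to $y$. We compare $df^t$ with the average of the operator $b$ of $f$, by setting
\begin{equation}\label{eq:beta}
\beta_t(x):=\int\Pi_{xy}^{-1}\,b(y)\,\Pi_{xy}\,k_t(x,y)\,dy,\qquad e_t:=(1+t^2)\tr\beta_t-\|df^t\|_1 .
\end{equation}
The next statement is the key estimate of the paper.

\begin{prop}[Energy gained by smoothing]\label{pr:smoothing}
We have $e_t\ge0$ and $\int_Se_t=(1+t^2)F(f)-F(f^t)$. Moreover, if $\int_{B_t(x)}\tr b\le Mt$, then at the point $x$
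\[
(\tr\beta_t)^2\,\lambda_{\min}(\beta_t)\le C\,t^{-2}e_t ,
\]
where $\lambda_{\min}$ is the smallest eigenvalue and $C$ depends only on $M$.
\end{prop}

\begin{proof}
The integral identity follows from the symmetry of $k_t$. Now fix $x$ and drop the index $t$. Put $q:=f^t(x)$, $P:=df^t_x$, $T:=\tr\beta(x)$ and $\ell(y):=d(q,f(y))$, and let $s_1\ge s_2$ be the singular values of $P$. The barycentre is characterized by the equation
\[
\int\exp_q^{-1}(f(y))\,k(x,y)\,dy=0 .
\]
The covariant derivative of the left-hand side with respect to $q$ is $-H$, where
\[
H=\Id+\int\Phi(\ell(y))\,\pi_y\,k(x,y)\,dy,\qquad\Phi(\ell):=\ell\coth\ell-1\ge0 ,
\]
and $\pi_y$ is the projection of $T_q\HH^3$ onto the plane orthogonal to the direction of $f(y)$. Put $V:=\int\Phi(\ell)k\,dy$. Each $\pi_y$ has trace at least $1$ on every plane, so Lemma \ref{lm:linear}(b) gives
\begin{equation}\label{eq:HP}
\|HP\|_1\ge\|P\|_1+Vs_2 .
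\end{equation}

We differentiate the equation of the barycentre along $v\in T_x\St$ in two ways. Moving only $x$, we get
\begin{equation}\label{eq:first}
HPv=\int\exp_q^{-1}(f(y))\,d_xk(v)\,dy .
\end{equation}
Alternatively, we move both $x$ and $y$ by the flow of the Killing field $\xi$ with $\xi(x)=v$ and $\nabla\xi(x)=0$. This flow preserves $k$ and $dy$, and so
\begin{equation}\label{eq:second}
HPv=\int D_y\,df_y(M_yv)\,k\,dy .
\end{equation}
Here $D_y$ is the differential of $\exp_q^{-1}$ at $f(y)$, which has operator norm at most $1$, and $M_yv:=\xi(y)$. The map $M_y$ agrees with $\Pi_{xy}$ in the direction of $y$, and with $\cosh(d(x,y))\Pi_{xy}$ in the orthogonal direction. Thus $M_y-\Pi_{xy}$ has operator norm at most $t^2$. It follows from \eqref{eq:second} that $\|HP\|_1\le(1+t^2)T$, and then from \eqref{eq:HP} that
\begin{equation}\label{eq:gain}
e\ge Vs_2\ge0 .
\end{equation}

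Assume now that $\int_{B_t(x)}\tr b\le Mt$. Then $T\le C/t$, and \eqref{eq:jensen} and \eqref{eq:poincare} give $\int_{B_t(x)}\ell\le Ct^2$. We have $H\ge\Id$ and $\ell^2\le C(1+\ell)\Phi(\ell)$. So \eqref{eq:first}, Cauchy--Schwarz and \eqref{eq:kernel} yield
\[
s_1^2\le\Big(\int\ell\,|d_xk|\,dy\Big)^2\le CV\,t^{-4}\int_{B_t(x)}(1+\ell)\le C\,t^{-2}V .
\]
Together with \eqref{eq:gain}, this shows that
\begin{equation}\label{eq:cubic}
s_1^2s_2\le C\,t^{-2}e .
\end{equation}

It remains to pass from $P$ to $\beta$. Take a unit vector $v$ with $|Pv|=s_1$. By \eqref{eq:second} and Lemma \ref{lm:linear}(c),
\[
s_1\le\int\big(|b\,\Pi_{xy}v|+t^2\tr b\big)\,k\,dy\le(1+t^2)T-\tfrac12\,h(\beta Jv,Jv).
\]
Hence $\lambda_{\min}(\beta)\le2(e+s_2)$. By the definition of $e$ we also have $T\le2s_1+e$, while $e\le2T$ and $s_2\le2T$. Therefore $T^2s_2\le(8s_1^2+2e^2)s_2\le8s_1^2s_2+8T^2e$, and
\[
T^2\lambda_{\min}(\beta)\le16\,s_1^2s_2+18\,T^2e .
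\]
We conclude by \eqref{eq:cubic} and the bound $T\le C/t$.
\end{proof}

\begin{cor}[Smooth approximation]\label{cor:uniform}
The infimum of $F$ over smooth equivariant maps is $\F_h(\rho)$. A continuous minimizing map is the uniform limit of a minimizing sequence.
\end{cor}

\begin{proof}
The first claim follows from $F(f^t)\le(1+t^2)F(f)$. For the second, let $f_n\to f$ be a minimizing sequence and choose $t_n\to0$ with $t_n^{-2}\int_Sd(f_n,f)\to0$. The sequence $(f_n^{t_n})$ is minimizing. It converges uniformly to $f$, by \eqref{eq:jensen} with $q=f(x)$.
\end{proof}

\section{Regularity of minimizing maps}\label{sec:regularity}

In this section we prove Theorem \ref{main:regularity}(ii). The first step attaches a convex function to a minimizing map. The second shows that this function can only be singular along complete geodesics. The last step transfers this information to the map.

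Fix a minimizing map $f$ and a minimizing sequence $f_n\to f$, with operators $b_n$. Passing to a subsequence, we assume that the measures $h(b_n\bullet,\bullet)\,\da$ converge weakly to a measure $\bb$ with values in the non-negative symmetric $2$-tensors. Its trace $\mu$ is a measure on $S$ of mass $\F_h(\rho)$. Constants may now depend on $h$ and $\bb$.

\subsection{The convex potential}

By a \emph{Klein chart} we mean an isometry of $\St$ with the projective model $\DD=\{|x|<1\}$. In such a chart $\da=w^{-3}dx$, where $w:=\sqrt{1-|x|^2}$.

\begin{lemma}[Codazzi equation for the limit measure]\label{lm:potential}
In every Klein chart there is a convex function $u:\DD\to\RR$ such that $\bb(\partial_i,\partial_j)=w^{-4}\,\partial_{ij}u$ as measures.
\end{lemma}

\begin{proof}
Let $\varphi_s$ be the flow of a smooth vector field $\xi$ on $S$. A change of variables gives $F(f_n\circ\varphi_s^{-1})=\int_S\|b_nN_s\|_1$. Here $N_s$ is $\det(d\varphi_s)(d\varphi_s)^{-1}$ composed with parallel transport along the flow, so that
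\[
N_s=\Id+s\big((\Div\xi)\Id-\nabla\xi\big)+O(s^2).
\]
Since $\tr(Jb_n)=0$, Lemma \ref{lm:linear}(d) gives $\|b_nN_s\|_1\le\tr(b_nN_s)+Cs^2\tr b_n$ for small $s$. Hence
\[
\F_h(\rho)\le(1+Cs^2)F(f_n)+s\int_S\tr\big(b_n((\Div\xi)\Id-\nabla\xi)\big).
\]
Let $n\to\infty$ and then $s\to0$ from both sides. We find that $\mu h-\bb$ is divergence-free. Equivalently, the distribution $B$ defined by $\bb=B\da$ satisfies the Codazzi equation $\nabla_kB_{ij}=\nabla_iB_{kj}$.

In a Klein chart the Christoffel symbols are $\Gamma_{ij}^k=-w^{-1}(\delta_j^k\partial_iw+\delta_i^k\partial_jw)$, and the Codazzi equation becomes $\partial_k(wB_{ij})=\partial_i(wB_{kj})$. Applying the Poincar\'e lemma twice, we get $wB_{ij}=\partial_{ij}u$ for a distribution $u$. Its Hessian is non-negative, so $u$ is a convex function.
\end{proof}

Let $l$ be a supporting affine function of $u$ at $x$. Testing $\Delta u$ against a cut-off function shows that its mass on the Euclidean disc of centre $x$ and radius $r$ is at most $C\sup_{|y-x|\le2r}(u-l)$. Since $u$ is locally Lipschitz and $S$ is compact,
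\begin{equation}\label{eq:growth}
\mu(\overline B_r(x))\le Cr\qquad\text{for all }x\in\St\text{ and }r\le2r_0 .
\end{equation}
For the same reason, $u$ is not differentiable at any point of the $\Gamma$-invariant set
\[
Z:=\Big\{x\in\St\ \Big|\ \limsup_{r\to0}\mu(B_r(x))/r>0\Big\}.
\]

\begin{prop}[A Monge--Amp\`ere bound]\label{pr:MA}
Let $K\subset\DD$ be compact. There are smooth convex functions $u_t$, defined near $K$ and converging to $u$ uniformly on $K$ as $t\to0$, such that
\[
\limsup_{t\to0}\int_K\Delta u_t\,\det(D^2u_t)\,dx<\infty .
\]
\end{prop}

\begin{proof}
Define $\beta_t$ by \eqref{eq:beta}, with the measure $\bb$ in place of $b\,dy$, and put $T_t:=\tr\beta_t$. This tensor is the pointwise limit of the corresponding tensors for the maps $f_n$.

Fix $t\le r_0$ and cover $S$ by finitely many discs of radius $t$. By \eqref{eq:growth}, for all large $n$ we have $\int_{B_t(x)}\tr b_n\le Mt$ for every $x$, with $M$ independent of $t$. So Proposition \ref{pr:smoothing} applies to $f_n$ at every point. Moreover
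\[
(1+t^2)F(f_n)-F(f_n^t)\le(1+t^2)F(f_n)-\F_h(\rho)\longrightarrow t^2\F_h(\rho).
\]
By Fatou's lemma we obtain, with $C$ independent of $t$,
\begin{equation}\label{eq:limit}
\int_ST_t^2\,\lambda_{\min}(\beta_t)\le C .
\end{equation}
We also have $T_t\le C/t$ and $\int_ST_t=\F_h(\rho)$.

Let $u_t$ be the standard Euclidean mollification of $u$ at scale $ct$. We choose $c=c(K)$ so that, for $x\in K$ and small $t$, the Euclidean disc of centre $x$ and radius $ct$ lies in $B_{t/2}(x)$. On that disc the mollifier is bounded by $Ck_t(x,\bullet)$. A constant vector field $v$ satisfies $|v-\Pi_{xy}v|\le Ct|v|$ there, and so
\[
\bb(v,v)\le2\,\bb(\Pi_{xy}v,\Pi_{xy}v)+Ct^2|v|^2\mu .
\]
Hence $D^2u_t\le C\,h\big((\beta_t+t^2T_t\Id)\bullet,\bullet\big)$ on $K$. It follows that
\[
\Delta u_t\det(D^2u_t)\le CT_t^2\big(\lambda_{\min}(\beta_t)+t^2T_t\big)\le C\big(T_t^2\lambda_{\min}(\beta_t)+T_t\big),
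\]
and we conclude by \eqref{eq:limit}.
\end{proof}

\subsection{The singular set}

Given a geodesic $L\subset\St$, we write $r$ for the signed distance from $L$ and $ds_L$ for the arclength measure on $L$. We write $\tau$ for a unit vector field tangent to the level curves of $r$.

\begin{prop}[Singularities propagate along geodesics]\label{pr:crease}
Through every point of $Z$ there passes a complete geodesic $L$ such that
\begin{itemize}
\item[(a)] $\bb\ge2j\,(dr\otimes dr)\,ds_L$ for some constant $j>0$;
\item[(b)] for every compact set $K\subset\St$, the measure $\bb(\tau,\tau)$ gives mass $O(\e^2)$ to $K\cap\{|r|\le\e\}$.
\end{itemize}
\end{prop}

\begin{proof}
Take a Klein chart centred at the given point. The subdifferential of $u$ at $0$ contains a segment. After rotating the chart and subtracting an affine function, we may assume that
\[
u(0)=0,\qquad u(x)\ge j|x_2|\quad\text{on }\DD,\text{ with }j>0 .
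\]
We claim that $u$ vanishes on the diameter $L=\{x_2=0\}$.

Suppose instead that $u(a,0)>0$, where by symmetry $a>0$. For $p_1>0$ let
\[
R(p_1):=[-a,a]\times[-4ap_1/j,\,4ap_1/j].
\]
Choose $\alpha>0$ so small that $R(\alpha)\subset\DD$ and that $u>2a\alpha$ on the right side of $R(\alpha)$. Fix $\alpha'\in(0,\alpha)$ and let $p\in[\alpha',\alpha]\times[-j/2,j/2]$. Then $u(x)-p\cdot x\ge\frac12u(x)-p_1x_1$. This is at least $ap_1$ on the left, top and bottom sides of $R(p_1)$, and it is positive on the right side. On the other hand $u(x)-p\cdot x$ vanishes at $0$.

Let $u_t$ be given by Proposition \ref{pr:MA} for $K=R(\alpha)$, and put $v:=u_t+\e|x|^2$ with $t$ and $\e>0$ small. By compactness, for all $p$ as above the function $v(x)-p\cdot x$ has a minimum point $X(p)$ in the interior of $R(p_1)$. The map $X$ is the inverse of $\nabla v$, and so
\[
\frac{\partial X_2}{\partial p_2}=\big((D^2v)^{-1}\big)_{22}\ge\frac1{\Delta v(X(p))}.
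\]
Integrating in $p_2$ and using Cauchy--Schwarz, we get
\[
\int_{-j/2}^{j/2}\frac{dp_2}{\Delta v(X(p))}\le\frac{8ap_1}{j},\qquad\int_{-j/2}^{j/2}\Delta v(X(p))\,dp_2\ge\frac{j^3}{8ap_1}.
\]
The change of variables $p=\nabla v(x)$ now gives
\[
\int_{R(\alpha)}\Delta v\,\det(D^2v)\,dx\ge\frac{j^3}{8a}\log\frac{\alpha}{\alpha'} .
\]
Letting $\e\to0$, then $t\to0$ and then $\alpha'\to0$, we contradict Proposition \ref{pr:MA}. This proves the claim.

As a consequence, $0\le u\le C|x_2|$ on compact sets. Test $\partial_{11}u$ against $\eta(x_1)\eta_0(x_2/2\e)$, where $\eta$ is a cut-off function. After two integrations by parts, we see that $\partial_{11}u$ has mass $O(\e^2)$ on $K\cap\{|x_2|\le\e\}$. In our chart $x_2=\sqrt{1-x_1^2}\,\tanh r$. So on $K\cap\{|r|\le\e\}$ we have $|x_2|\le\e$ and $\tau=O(1)\partial_1+O(\e)\partial_2$. Thus $\bb(\tau,\tau)\le C(\partial_{11}u+\e^2\partial_{22}u)$ on this set, which proves (b).

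In particular $\partial_{11}u$ does not charge $L$, and by positivity neither does $\partial_{12}u$. The derivative $\partial_2u$ jumps by at least $2j$ across $L$, so $\partial_{22}u\ge2j\,dx_1$ on $L$. Along $L$ the unit normal is $w\partial_2$ and $ds_L=w^{-2}dx_1$. Now (a) follows from Lemma \ref{lm:potential}.
\end{proof}

\begin{cor}[The singular set is a multicurve]\label{cor:multicurve}
The set $Z$ is the preimage of a finite union of disjoint simple closed geodesics of $S$.
\end{cor}

\begin{proof}
Consider all the geodesics that satisfy (a) and (b). They form a $\Gamma$-invariant family. By (a) they are contained in $Z$, and by Proposition \ref{pr:crease} they cover $Z$. No two of them cross: if $L'$ crossed $L$, then (a) for $L'$ would give a mass at least $c\e$ in (b) for $L$.

The translates of one such $L$ satisfy (a) with the same $j$. Since $\mu$ is locally finite, only finitely many of them meet a given compact set. Hence $L$ projects to a closed geodesic, which is simple. Finally, a family of disjoint simple closed geodesics on $S$ is finite.
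\end{proof}

\subsection{Continuity}

\begin{lemma}[Oscillation of a minimizing map]\label{lm:osc}
If $r\le r_0$, then for almost all $y,y'\in B_r(x)$
\[
d(f(y),f(y'))\le2\,\mu(\overline B_{2r}(x))/r .
\]
\end{lemma}

\begin{proof}
Put $l_n:=r^{-1}\int_{B_{2r}(x)}\tr b_n$. There is a radius $r_n\in(r,2r)$ such that the boundary of $D_n:=B_{r_n}(x)$ is mapped by $f_n$ to a curve of length at most $l_n$. This curve lies in a closed ball $\mathcal B_n\subset\HH^3$ of radius $l_n$. On $D_n$, compose $f_n$ with the nearest point retraction onto $\mathcal B_n$, and do the same equivariantly on the translates of $D_n$. The result is a competitor, so its energy is at least $\F_h(\rho)$.

Let $v_n:=d(f_n,\mathcal B_n)$. Outside $\mathcal B_n$, the differential of the retraction has norm at most $1$ and kills the radial direction. So Lemma \ref{lm:linear}(a) gives
\[
\int_{D_n}\frac{|dv_n|^2}{2\|df_n\|_1}\le F(f_n)-\F_h(\rho)\longrightarrow0 .
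\]
By Cauchy--Schwarz, $\int_{D_n}|dv_n|\to0$. Since $v_n$ vanishes on $\partial D_n$, also $\int_{D_n}v_n\to0$. Now $d(f_n(y),f_n(y'))\le2l_n+v_n(y)+v_n(y')$ and $\limsup l_n\le\mu(\overline B_{2r}(x))/r$. We conclude by passing to a subsequence that converges almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:regularity}(ii)]
By Lemma \ref{lm:osc}, the map $f$ is locally bounded, and its essential oscillation on $B_r(x)$ tends to zero with $r$ whenever $x\notin Z$. So $f$ has a representative that is continuous on $\St\setminus Z$. By Corollary \ref{cor:multicurve}, it remains to consider a component $L$ of $Z$ and a generator $\gamma$ of its stabilizer, and to show that $\rho(\gamma)$ has a fixed point.

Let $A_\e$ be the part of the strip $\{\e\le r\le2\e\}$ that projects orthogonally to a fixed closed fundamental segment of $L$. Integrating along the level curves of $r$ and using Lemma \ref{lm:linear}(c), we get
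\[
\int_{A_\e}d(f_n,\rho(\gamma)f_n)\le C\int_{A_\e}|b_n\tau|\le C\Big(\int_{A_\e}h(b_n\tau,\tau)\Big)^{1/2}\Big(\int_{A_\e}\tr b_n\Big)^{1/2}.
\]
In the limit, Proposition \ref{pr:crease}(b) gives $\int_{A_\e}d(f,\rho(\gamma)f)\le C\e\,\mu(A_\e)^{1/2}$. The area of $A_\e$ is comparable to $\e$. Moreover $\mu(A_\e)\to0$, because each point belongs to no $A_\e$ with $\e$ small enough. So the displacement of $\rho(\gamma)$ takes arbitrarily small values on a bounded subset of $\HH^3$, and therefore it vanishes somewhere.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}

Here we prove Theorem \ref{main:uniqueness}. We show that two minimizing maps are locally scalar wherever they differ, and then we compare their level sets.

\subsection{Reduction to a scalar problem}

Let $f$ and $g$ be continuous minimizing maps and put $\delta:=d(f,g)$. For $c>0$, let $f^{(c)}$ be the point of $[f,g]$ at distance $\min(\delta,c)$ from $f$.

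\begin{lemma}[Two continuous minimizing maps]\label{lm:two}\leavevmode
\begin{itemize}
\item[(i)] The oriented geodesic through $f(x)$ and $g(x)$ is locally constant on $\{\delta>0\}$.
\item[(ii)] The map $f^{(c)}$ is minimizing.
\end{itemize}
\end{lemma}

\begin{proof}
By Corollary \ref{cor:uniform}, there are minimizing sequences $f_n\to f$ and $g_n\to g$ that converge uniformly. Let $\delta_n:=d(f_n,g_n)$.

(i) Let $D$ be a small disc with closure in $\{\delta>0\}$. For large $n$, the oriented geodesic $\Lambda_n(x)$ through $f_n(x)$ and $g_n(x)$ is defined on $D$, and it converges uniformly to the geodesic through $f(x)$ and $g(x)$. Moving the two points along their geodesic does not change it. So $|d\Lambda_n|\le C(|df_n^\perp|+|dg_n^\perp|)$ in a chart of the space of geodesics. By Lemma \ref{lm:perp} we have $\int_D|d\Lambda_n|\to0$, and the limit is constant on $D$.

(ii) Define $f_n^{(c)}$ as above, and define $g_n^{(c)}$ by exchanging the roles of $f_n$ and $g_n$. On $\{\delta_n\le c\}$ we have $f_n^{(c)}=g_n$ and $g_n^{(c)}=f_n$. On $\{\delta_n>c\}$ we apply \eqref{eq:jacobi} with $\eta=c/\delta_n$. Since $d\delta_n=dg_n^\parallel-df_n^\parallel$, the parallel component of $df_n^{(c)}$ equals that of $df_n$. Thus
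\[
\|df_n^{(c)}\|_1\le\|df_n\|_1+\|df_n^\perp\|_1+\|dg_n^\perp\|_1
\]
on this set, and likewise for $g_n^{(c)}$. Lemma \ref{lm:perp} gives $F(f_n^{(c)})+F(g_n^{(c)})\le2\F_h(\rho)+o(1)$. Both sequences are therefore minimizing, and $f_n^{(c)}\to f^{(c)}$.
\end{proof}

Recall that a function $v\in BV(D)$ has \emph{least gradient} if $|Dv|(D)\le|D\varphi|(D)$ whenever $\varphi-v$ has compact support in $D$. By \cite[Theorem 1]{BDG}, whose proof applies to any Riemannian metric, all the sets $\{v>t\}$ then minimize perimeter in $D$. On a surface, a set that locally minimizes perimeter agrees almost everywhere with an open set bounded by a locally finite family of disjoint geodesics. We will call such an open set \emph{straight}. Near each point it is empty, a disc or a half-disc.

\begin{lemma}[Level sets of a scalar minimizing map]\label{lm:straight}
Suppose that a continuous minimizing map $f$ sends an open set $U$ into a geodesic $\Lambda\cong\RR$. Then, for every $t$, the set $\{f>t\}\cap U$ agrees almost everywhere with a straight subset of $U$.
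\end{lemma}

\begin{proof}
Let $D\subset U$ be a disc of radius at most $r_0$. It suffices to show that $f$ has least gradient on $D$. Let $f_n\to f$ be a minimizing sequence and let $\pi$ be the nearest point retraction onto $\Lambda$. Then $\pi f_n\to f$ in $L^1(D)$ and $|d(\pi f_n)|\le\|df_n\|_1$. In particular $f\in BV(D)$.

Given a competitor $\varphi$, take smooth functions $\varphi_n\to\varphi$ in $L^1(D)$ with $\int_D|d\varphi_n|\to|D\varphi|(D)$, and view them as maps to $\Lambda$. Let $\eta\in C_c^\infty(D,[0,1])$ be equal to $1$ near the support of $\varphi-f$. Interpolate from $f_n$ to $\varphi_n$ with parameter $\eta$ on $D$, and equivariantly on its translates. The resulting map has energy at least $\F_h(\rho)$, so \eqref{eq:interp} gives
\[
\int_D\eta\,\|df_n\|_1\le\int_D\eta\,|d\varphi_n|+\int_D|d\eta|\,d(f_n,\varphi_n)+o(1).
\]
The last integral tends to zero, since $f=\varphi$ on the support of $d\eta$. By lower semicontinuity, $\int\eta\,|Df|\le\int\eta\,|D\varphi|$. As the measures $|Df|$ and $|D\varphi|$ agree on $\{\eta<1\}$, this is the required inequality.
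\end{proof}

\subsection{Comparison of level sets}

\begin{proof}[Proof of Theorem \ref{main:uniqueness}]
Since $\rho$ is free, Theorem \ref{main:regularity} shows that minimizing maps exist and are all continuous. Once uniqueness is proved, the convergence of every minimizing sequence follows from Theorem \ref{main:regularity}(i).

Suppose that $f\ne g$ are minimizing, and let $U$ be a component of $\{\delta>0\}\subset\St$. By Lemma \ref{lm:two}(i), both maps send $U$ into one oriented geodesic $\Lambda\cong\RR$, and $g-f=\delta$ on $U$. The stabilizer $\Gamma_U$ of $U$ acts on $\Lambda$ by translations. This action is faithful because $\rho$ is free. So $\Gamma_U$ is abelian, hence trivial or infinite cyclic, and it acts properly on $\Lambda$.

Pick $x_0\in U$ and levels $f(x_0)<t<t'<g(x_0)$ such that $\{f=t\}\cap U$ has measure zero. Put $c:=t'-t$ and
\[
A:=\{x\in U\,|\,f(x)<t,\ g(x)>t'\}.
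\]
This is a non-empty open set, and we claim that it is relatively compact in $U$. Indeed, it lies in the closed set $K:=U\cap\{\delta\ge c\}$. The quotient $K/\Gamma_U$ is compact, being a closed subset of $S$, and so $f:K\to\Lambda$ is proper. Since $t'-\max\delta\le f\le t$ on $A$, the claim follows.

Let $E$ and $E'$ be the straight sets that Lemma \ref{lm:straight} associates to $\{f>t\}$ and $\{g>t'\}$ in $U$. The open set $A':=E'\setminus\overline E$ agrees with $A$ almost everywhere. So it is non-empty and contained in $\overline A$. Let $x_1$ be a point of $\overline{A'}$ at maximal distance from $x_0$. The function $d(x_0,\bullet)^2$ is strictly convex, so $x_1$ is not an interior point of a geodesic segment contained in $\overline{A'}$. Thus $A'$ is neither a disc nor a half-disc near $x_1$. The only remaining possibility is that $\partial E$ and $\partial E'$ cross transversally at $x_1$. Then $E\cap E'$ is a sector of angle less than $\pi$ near $x_1$.

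On the other hand $f^{(c)}=\min(f+c,g)$ on $U$, so $E\cap E'$ agrees almost everywhere with $\{f^{(c)}>t'\}\cap U$. By Lemmas \ref{lm:two}(ii) and \ref{lm:straight}, it agrees almost everywhere with a straight set. This contradiction completes the proof.
\end{proof}

\section{The energy as a function of the monodromy}\label{sec:functional}

In this section we prove Theorem \ref{main:functional}. We also obtain the estimates on minimal Lagrangian maps that are needed in Section \ref{sec:thin}.

\subsection{Plurisubharmonicity}

We use the factorization theorem \cite[Theorem 8.1.1]{PS}. It says that every smooth loop in $\mathrm{GL}_2(\CC)$ is uniquely the product of a based loop in $\mathrm U_2$ and of a loop that extends to a holomorphic map from the unit disc to $\mathrm{GL}_2(\CC)$, and that both factors depend smoothly on the loop.

\begin{proof}[Proof of Theorem \ref{main:functional}(i)]
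A smooth $\rho_{z_0}$-equivariant map extends to a smooth family of $\rho_z$-equivariant maps for $z$ near $z_0$, since these maps are the sections of a smooth family of fibre bundles over $S$. With Corollary \ref{cor:uniform}, this shows that $z\mapsto\F_h(\rho_z)$ is upper semicontinuous.

Suppose now that $\rho_z$ is defined near the closed unit disc, and let $\varphi$ be a continuous function on the unit circle with $\varphi(z)>\F_h(\rho_z)$. It suffices to show that $\F_h(\rho_0)$ is at most the mean of $\varphi$. On small arcs of the circle there are smooth families of $\rho_z$-equivariant maps $f_z$ with $F(f_z)<\varphi(z)$. We glue them by geodesic interpolation, with parameters that depend only on $z$. By \eqref{eq:interp}, we get such a family on the whole circle.

Let $o\in\HH^3$ be the point fixed by $\mathrm U_2$. Write $f_z(x)=G_0(z,x)\cdot o$, with $G_0$ positive Hermitian of determinant $1$. Factorizing the loops $G_0(\bullet,x)^{-1}$, we obtain
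\[
f_z(x)=G(z,x)\cdot o\qquad\text{for }|z|=1,
\]
where $G$ is smooth on $\{|z|\le1\}\times\St$ and holomorphic in $z$. We use this formula to define $f_z$ for $|z|<1$.

These maps are again equivariant. Indeed, fix $x$ and $\gamma$, and let $M(z)$ be a holomorphic lift to $\mathrm{SL}_2(\CC)$ of the projective class of $G(z,\gamma x)^{-1}\rho_z(\gamma)G(z,x)$. The function $\tr(M^*M)=2\cosh d(o,M\cdot o)$ is subharmonic and equals $2$ on the circle. So $M(z)$ fixes $o$ for all $z$.

Finally, let $\mathrm{pr}:\mathfrak{gl}_2(\CC)\to T_o\HH^3$ be the differential of the orbit map. Then $\|df_z\|_1=\|\mathrm{pr}\circ G^{-1}d_xG\|_1$. For fixed $x$, this is a convex function of a quantity that is holomorphic in $z$, so it is subharmonic. Integrating over $S$, we find that $F(f_0)$ is at most the mean of $F(f_z)$ on the circle, hence at most the mean of $\varphi$.
\end{proof}

\subsection{Minimal Lagrangian maps of large energy}

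We recall some facts on geodesic currents \cite{Bo1,Bo2}. Weighted closed curves are dense in the space of currents. The intersection number $i$ extends continuously to this space, and so does the length function $\ell_\rho$ of a quasi-Fuchsian representation. The Liouville current $\cL_h$ is characterized by $i(\cL_h,\bullet)=\ell_h$. The hypothesis of Theorem \ref{main:functional}(ii) means that $t_n\cL_{h_n}\to\lambda$.

\begin{lemma}[Lower bound for the energy]\label{lm:liouville}
If $\rho$ is quasi-Fuchsian, then $\F_h(\rho)\ge\ell_\rho(\cL_h)$.
\end{lemma}

\begin{proof}
A current $\nu$ corresponds to a measure $m_\nu$ on the unit tangent bundle of $(S,h)$ of total mass $\ell_h(\nu)$. The current $\cL_h$ corresponds to $\frac14\,\da\,d\vartheta$, where $\vartheta$ is the angle on the fibres. For a smooth equivariant map $f$, the inequality $\int|df(v)|\,dm_\nu\ge\ell_\rho(\nu)$ is clear when $\nu$ is a closed curve, and so it holds for every $\nu$. It remains to note that $\int|df(v)|\,d\vartheta\le\int_0^{2\pi}(s_1|\cos\vartheta|+s_2|\sin\vartheta|)\,d\vartheta=4\|df\|_1$.
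\end{proof}

\begin{prop}[Energy and maximal stretch]\label{pr:flat}
Let $m:(S,h)\to(S,h^\star)$ be the minimal Lagrangian map isotopic to the identity, with operator $b$. Then
\begin{itemize}
\item[(i)] $F(m)\le i(\cL_h,\cL_{h^\star})+4\pi|\chi(S)|$;
\item[(ii)] $\max_S\log\tr b\ge c\sqrt{F(m)}-C$, where $c,C>0$ depend only on the genus.
\end{itemize}
\end{prop}

\begin{proof}
We may assume that $m$ is the identity and that $h^\star\ne h$. The identity maps from the conformal class of $h+h^\star$ to $h$ and to $h^\star$ are harmonic, with opposite Hopf differentials $\pm q$; see \cite[Section 1.6]{cyclic}. Let $\zeta=X+iY$ be a local coordinate in which $4q=d\zeta^2$. Since $h$ and $h^\star$ have the same area form, away from the zeros of $q$ we can write
\[
h=\cosh^2\!\theta\,dX^2+\sinh^2\!\theta\,dY^2,\qquad h^\star=\sinh^2\!\theta\,dX^2+\cosh^2\!\theta\,dY^2
\]
for a function $\theta>0$. Thus $\tr b=\tanh\theta+\coth\theta$, and the curvature equation for $h$ reads $\Delta\theta=\sinh\theta\cosh\theta$. Let $\mathcal A$ be the area of the flat metric $|d\zeta|^2$. Since $\sinh^2\theta\,dX\,dY\le\da$,
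\begin{equation}\label{eq:area}
F(m)=\int_S(1+2\sinh^2\theta)\,dX\,dY\le\mathcal A+4\pi|\chi(S)| .
\end{equation}

(i) Let $\cF$ and $\cF^\star$ be the measured foliations defined by $|dX|$ and $|dY|$, so that $\mathcal A=i(\cF,\cF^\star)$. From $dX^2\le h$ we get $i(\cF,\bullet)\le i(\cL_h,\bullet)$ on closed curves, hence on all currents. In the same way $i(\cF^\star,\bullet)\le i(\cL_{h^\star},\bullet)$. So $\mathcal A\le i(\cL_h,\cF^\star)\le i(\cL_h,\cL_{h^\star})$.

(ii) Let $p$ be a point at maximal flat distance $R$ from the zeros of $q$. The cone angles at the zeros add up to at most $6\pi|\chi(S)|$, and so $\mathcal A\le3\pi|\chi(S)|R^2$. By \eqref{eq:area}, it suffices to show that $\tr b(p)\ge c\,e^{R/\sqrt2}$ when $R\ge2$.

Pull $\theta$ back to the Euclidean disc of radius $R$ immersed around $p$. It satisfies $\Delta\theta\ge(e^{2\theta}-1)/4$. On a unit disc centred at $\zeta_0$, the function $\log\big(5/(1-|\zeta-\zeta_0|^2)\big)$ satisfies the opposite inequality and tends to infinity at the boundary. By the maximum principle, $\theta\le\log5$ on the disc of radius $R-1$. On this disc we use $\Delta\theta\ge\theta$ and compare $\theta$ with a multiple of $\cosh X+\cosh Y$, where $p$ is the origin. This gives
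\[
\theta(p)\le\frac{2\log5}{\cosh\big((R-1)/\sqrt2\big)} .
\]
The conclusion follows from $\tr b\ge\coth\theta\ge1/\theta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:functional}(ii)]
Lemma \ref{lm:liouville} gives $\liminf t_n\F_{h_n}(\rho)\ge\ell_\rho(\lambda)$. For the other inequality, realize $\lambda$ by a pleated surface \cite[Chapter I.5]{CEG}. This is a $1$-Lipschitz map $(S,h^\star)\to\HH^3/\rho(\Gamma)$ inducing $\rho$, where $h^\star$ is hyperbolic and $\ell_{h^\star}(\lambda)=\ell_\rho(\lambda)$. Compose it with the minimal Lagrangian map from $h_n$ to $h^\star$. By Proposition \ref{pr:flat}(i),
\[
t_n\F_{h_n}(\rho)\le i(t_n\cL_{h_n},\cL_{h^\star})+4\pi|\chi(S)|\,t_n\longrightarrow\ell_{h^\star}(\lambda).\qedhere
\]
\end{proof}

\section{Monodromies without a minimizing immersion}\label{sec:thin}

Along a pseudo-Anosov orbit, the maximal stretch of minimal Lagrangian maps grows at least doubly exponentially. If $\Omega_h$ had a definite width along the orbit, Harnack's inequality would allow only exponential growth. We now make this precise.

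For $\rho\in\Omega_h$, let $b_\rho$ be the operator of the minimizing immersion.

\begin{lemma}[Positivity of the energy density]\label{lm:harnack}
For every $p\in S$, the function $\rho\mapsto\tr b_\rho(p)$ is positive and pluriharmonic on $\Omega_h$.
\end{lemma}

\begin{proof}
It is the real part of $\tr\phi_\rho(p)$, which is holomorphic by Theorem \ref{thm:BMS}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:thin}]
Let $I_k:=\{h^\star_s\,|\,k\le s\le k+1\}$. Let $\e_k\in(0,1]$ be the largest number such that the open $\e_k$-neighbourhood of $I_k$ in $\cQF$ lies in $\Omega_h$. Put
\[
M_k:=\max_S\log\tr b_{h^\star_k}.
\]

The mapping class $\psi$ acts on $\cQF$ by a biholomorphic isometry. So, for each $p\in S$, the function $v(\rho):=\tr b_{\psi^k\cdot\rho}(p)$ is positive and pluriharmonic on the $\e_k$-neighbourhood of the fixed compact arc $I_0$. Cover $I_0$ by finitely many holomorphic charts in which the metric is comparable to the Euclidean one. Harnack's inequality gives $|d\log v|\le C/\e_k$ along $I_0$, with $C$ independent of $k$ and $p$. Integrating along $I_0$, we obtain $M_{k+1}\le M_k+C/\e_k$. Hence
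\begin{equation}\label{eq:upper}
M_k\le M_0+C\sum_{j=0}^{k-1}\frac1{\e_j}.
\end{equation}

Next, let $\cF$ be the invariant measured foliation of $\psi$ with $\psi^{-1}\cdot\cF=\kappa\cF$. There is $c>0$ such that $\ell_h\ge c\,i(\cF,\bullet)$ on all currents, because the space of projective currents is compact. By Lemma \ref{lm:liouville},
\[
\F_h(h^\star_k)\ge i(\cL_h,\cL_{h^\star_k})\ge c\,i(\cF,\psi^k\cdot\cL_{h^\star_0})=c\,\kappa^k\,\ell_{h^\star_0}(\cF).
\]
The minimizing immersion for $h^\star_k$ is the minimal Lagrangian map. So Proposition \ref{pr:flat}(ii) gives
\begin{equation}\label{eq:lower}
M_k\ge c'\kappa^{k/2}-C,\qquad\text{with }c'>0 .
\end{equation}
If $\e_k\kappa^{k/2}$ tended to infinity, the right-hand side of \eqref{eq:upper} would be $o(\kappa^{k/2})$, against \eqref{eq:lower}. Thus $\e_k\le C\kappa^{-k/2}$ for infinitely many $k$. For large such $k$ we have $\e_k<1$, and there is $\rho_k\in\cQF\setminus\Omega_h$ within distance $2\e_k$ of $I_k$. This proves the first assertion.

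The representations $\psi^{-k}\cdot\rho_k$ approach the compact arc $I_0$, so they eventually lie in any given neighbourhood of the Fuchsian locus. The almost-Fuchsian locus is such a neighbourhood \cite{Uhl}, and it is invariant under $\psi$. So $\rho_k$ is almost-Fuchsian for large $k$, which proves (i). Finally $\psi^{-k}\cdot\rho_k\notin\psi^{-k}\cdot\Omega_h=\Omega_{\psi^{-k}\cdot h}$, which proves (ii).
\end{proof}

\section{Questions}\label{sec:questions}

\subsection{Optimal regularity}

For a free representation outside $\Omega_h$, we have shown that the minimizing map is continuous and of bounded variation, and that it is not a smooth immersion. We have no further information on its derivatives.

\begin{question}
Is the minimizing map of a quasi-Fuchsian representation always Lipschitz? Can it fail to be smooth?
\end{question}

\subsection{The complex length}

The hypothesis of \cite[Question 5.2]{BMS} is that $\rho\in\Omega_{h_n}$ for all $n$. By Theorem \ref{main:thin} this is a real restriction, even near the Fuchsian locus. Theorem \ref{main:functional}(ii) gives the real part of the limit considered there. The imaginary part is not treated here.

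\subsection{The pluriharmonic locus}

By Theorem \ref{main:functional}(i), $dd^c\F_h$ is a closed positive current on $\cX$. By Theorem \ref{thm:BMS}, it vanishes on $\Omega_h$.

\begin{question}
Is $\cQF\setminus\Omega_h$ the support of $dd^c\F_h$ in $\cQF$?
\end{question}

\appendix

\section{Inequalities for the $1$-Schatten norm}\label{sec:app}

Let $V$ be an oriented Euclidean plane, with rotation $J$ by a right angle, and let $W$ be a Euclidean space of dimension $3$.

\begin{lemma}[Linear maps defined on a plane]\label{lm:linear}
Let $P:V\to W$ be linear, with singular values $s_1\ge s_2$.
\begin{itemize}
\item[(a)] If $A:W\to W$ has operator norm at most $1$ and $P\neq0$, then
\[
\|P\|_1-\|AP\|_1\ge\frac{|P|^2-|AP|^2}{2\|P\|_1}.
\]
\item[(b)] Let $N$ be a non-negative self-adjoint operator on $W$ whose quadratic form has trace at least $\nu$ on every plane. Then $\|(\Id+N)P\|_1\ge\|P\|_1+\nu s_2$.
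\item[(c)] If $b$ is a non-negative self-adjoint operator on $V$ and $v$ is a unit vector, then
\[
|bv|^2\le\tr b\cdot\langle bv,v\rangle\qquad\text{and}\qquad|bv|\le\tr b-\tfrac12\langle bJv,Jv\rangle .
\]
\item[(d)] If $X:V\to V$ has $\det X\ge0$, then $\|X\|_1^2=(\tr X)^2+(\tr JX)^2$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $\|P\|_1^2=|P|^2+2s_1s_2$, and composing with $A$ does not increase the area factor $s_1s_2$. So $\|P\|_1^2-\|AP\|_1^2\ge|P|^2-|AP|^2$, which gives (a). For $X$ the same identity reads $\|X\|_1^2=|X|^2+2\det X$, and (d) follows by expanding in coordinates.

For (b), write $P=\sigma b$, where $\sigma:V\to W$ is isometric and $b\ge s_2\Id$. Then
\[
\|(\Id+N)P\|_1\ge\tr\big(\sigma^T(\Id+N)\sigma b\big)\ge\tr b+s_2\tr(\sigma^TN\sigma).
\]

The first inequality in (c) follows from $b^2\le(\tr b)\,b$. It implies $|bv|\le\frac12(\tr b+\langle bv,v\rangle)$, which is the second.
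\end{proof}

\end{document}
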